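\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{assumption}[1]{\par\medskip\noindent\textbf{(#1).}\itshape\ }{\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{{}^t\mathfrak A}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Harmonic problems with state-dependent waiting times]{Harmonic problems for coupled continuous time random walk limits with position- and time-dependent waiting times}
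\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the non-local equations governing the limits of continuous time random walks (CTRWs) and of overshooting CTRWs, when the waiting times depend on the position and on the time and are coupled with the jumps. We show that pointwise well-posedness is controlled by the escape rate of the waiting times, a dimensionless quantity which, at small scales, reduces to the order of the equation in the fractional case. If the escape rate is bounded by some $\beta<1/2$, no condition on the coupling is needed. This threshold is exact: we construct a Markov additive limit with escape rate at most $1/2$, and a smooth initial datum, for which there is no pointwise solution. If the escape rate is uniformly continuous in the state and the coupling obeys a mild bound, then every order below one is allowed. No ellipticity is assumed. The main tool is a renewal estimate for state-dependent clocks.
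\end{abstract}

\maketitle

\section{Introduction}
A continuous time random walk (CTRW) alternates random waiting times with random jumps. In models of anomalous transport the two are often coupled, as in L\'evy walks, and their law changes with the position of the walker and with the time, as in a heterogeneous or evolving medium. The scaling limits of such walks are described by a Feller process $(A,\sigma)$ on $\R^d\times\R$ whose second coordinate, the \emph{clock}, is strictly increasing \cite{MS14,SH11}. If $L$ is the inverse of $\sigma$, the overshooting walk converges to $A_{L_t}$, and the walk itself converges to the right-continuous version of $A_{L_t-}$.

A basic problem is to characterize $\ex u(A_{L_t})$ and $\ex u(A_{L_t-})$ by evolution equations. When $\sigma$ is a subordinator independent of $A$, the answer is known \cite{BM01,Chen17}. For uncoupled, position-dependent waiting times there are mild solutions \cite{ST20}, weak solutions \cite{KSY18} and CTRW approximations \cite{Kol22}. Governing equations of coupled walks appear in \cite{BMS04,Kol23,MSSZ15,Wos26}. For general $(A,\sigma)$, Baeumer and Straka \cite{BS17} obtained a well-posed equation for averages in $t$ of the expectations. Bio\v{c}i\'c and Toaldo \cite{BT25} (see also the survey \cite{BT26}) then identified, for every $(A,\sigma)$, operators $\fA^\pm$ for which the expectations themselves should solve the harmonic problem
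\begin{equation}\label{problem}
\begin{cases}
\fA^\pm q(x,v)=0,& (x,v)\in\R^d\times(0,\infty),\\
q(x,0)=u(x),& x\in\R^d.
\end{cases}
\end{equation}
They left open a general theory of its well-posedness \cite[Section 2.4]{BT25}. Pointwise well-posedness is proved in \cite{ASTT24} for $\mathfrak A^-$ and in \cite{BT25} for $\mathfrak A^+$, for the model $A=M_\sigma$, where $M$ is a Feller process and $\sigma$ is an independent special subordinator satisfying an integrability condition. These proofs use that the clock is a subordinator with a monotone potential density. They also use the Laplace transform of the equation, which does not close when the coefficients depend on time \cite[Section 5.6]{BT25}.

In this paper we develop such a theory for pure jump clocks that depend on the state. The spatial motion may be any, possibly degenerate, jump-diffusion with bounded coefficients. The pair $(A,\sigma)$ may be Markov additive, or it may depend on time in a Lipschitz way. Our conditions are expressed through the \emph{escape rate}
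\[
\eta(z,w)=\frac{w\,\nu(z,w)}{1+\int_w^\infty\nu(z,r)\,dr},
\]
where $\nu(z,\cdot)$ is the L\'evy density of the waiting times at the space-time point $z$. For a fractional clock of order $\alpha(z)$ one has $\eta(z,0+)=\alpha(z)$. We prove the following three statements (Theorems \ref{t:main} and \ref{t:sharp}).
\begin{enumerate}[label=(\arabic*)]
\item If $\eta\le\beta<1/2$ for small $w$, then \eqref{problem} has a unique pointwise solution for each admissible datum, and this solution is the expectation above. The coupling is arbitrary.
\item This fails for $\beta=1/2$, already for a Markov additive process with $d=1$ and $u\in C_c^\infty(\R)$. In particular, the harmonic problem of a CTRW limit need not have a pointwise solution.
\item If $\eta$ is uniformly continuous in $z$, uniformly in $w$, and the coupling obeys a mild bound, then the conclusion of (1) holds for every order below one.
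\end{enumerate}
In the Markov additive case, every function in the domain of the generator of $A$ is admissible for $\mathfrak A^+$. We do not treat clocks with a drift or with a singular L\'evy measure, and we work on $\R^d$. So our results do not contain every case of \cite[Theorem 4.3]{BT25}.

The obstacle is regularity in time. As in \cite{ASTT24,BT25}, Dynkin's formula reduces it to a bound on the time that the clock spends just below a level. A state-dependent clock has no renewal equation of convolution type. Moreover, through the coupling, the position can record the elapsed time, and the medium can then slow the clock down exactly near that level. We bound this effect with a Lyapunov function, built by gluing truncated potentials of frozen clocks. There is an analogy with the strong renewal theorem with infinite mean, where $1/2$ is also critical \cite{GL62} and a bound like $\eta\le C$ was used by Doney \cite{Don97}. There, however, the difficult indices are the small ones.

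Section \ref{s:setting} contains the setting, and Section \ref{s:renewal} the renewal estimate. Well-posedness and the counterexample are in Section \ref{s:main}. In Section \ref{s:examples} we apply the results to variable-order kinetics, L\'evy walks in force fields and Gaussian couplings. Two auxiliary lemmas are proved in the Appendix.

\section{Harmonic problems for CTRW limits}\label{s:setting}
We write $z=(x,s)\in\R^d\times\R$ for states and $\zeta=(y,w)\in\R^d\times[0,\infty)$ for jumps. The norm $\|\cdot\|$ is the supremum norm. The positive constants $c,C$ may change from line to line. We fix a smooth $\psi:\R\to[0,1]$ with $\psi=0$ on $(-\infty,1/2]$ and $\psi=1$ on $[1,\infty)$.

\subsection{The limit processes}
Let $X=(A,\sigma)$ be a conservative Feller process on $\R^{d+1}$. We suppose that the domain of its generator contains $C_c^\infty(\R^{d+1})$, and that on this space the generator is
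\begin{equation}\label{gen}
\cA f(z)=b(z)\cdot\nabla_xf(z)+\tfrac12\operatorname{tr}\big(a(z)\nabla_x^2f(z)\big)
+\int\big(f(z+\zeta)-f(z)-y\cdot\nabla_xf(z)\1_{[|y|\le1]}\big)K(z;d\zeta).
\end{equation}
We use $\cA f$ for the right-hand side whenever it makes sense. For $\varphi\in C_c^\infty(\R^d)$, regarded as a function independent of $s$, put $G_s\varphi(x)=\cA\varphi(x,s)$.

\begin{assumption}{G}
{\rm(a)} We have
\[
\sup_z\Big(|b(z)|+|a(z)|+\int\big(1\wedge(|y|^2+w)\big)K(z;d\zeta)\Big)<\infty,\qquad
\lim_{R\to\infty}\sup_zK(z;|\zeta|>R)=0.
\]
{\rm(b)} Each $G_s$ extends to a Feller generator $(G_s,\cD(G_s))$. These generators have a common core $\cC\supset C_c^\infty(\R^d)$ with the following properties. For $\varphi\in\cC$, the function $G_s\varphi(x)$ is bounded and continuous in $(x,s)$ and tends to $0$ as $|x|\to\infty$, uniformly in $s$. Moreover, $\varphi(A_r)-\int_0^rG_{\sigma_h}\varphi(A_h)\,dh$ is a martingale under each $\pr^z$.
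\end{assumption}

By (a) and \cite[Theorem 3.5]{Sch98}, $X$ is a semimartingale whose characteristics are given by the coefficients of \eqref{gen}. Thus Dynkin's formula holds on $C_b^2(\R^{d+1})$, and the jumps of $X$ have compensator $K(X_r;d\zeta)\,dr$. Using cut-off functions and the second condition in (a), one sees that $\cA f$ is continuous for $f\in C_b^\infty$. Applying this to functions that vanish near a given point shows that $z\mapsto K(z;\cdot)$ is weakly continuous away from the origin.

If $X$ is Markov additive, that is, invariant under translations of $s$, then (b) is automatic. Indeed, $A$ is then a Feller process with some generator $G$, and we take $G_s=G$ and $\cC=\cD(G)$. In general, (b) holds as soon as $C_c^\infty(\R^d)$ is a core for each $G_s$.

\begin{assumption}{W}
On $(0,\infty)$ we have $K(z;\R^d\times dw)=\nu(z,w)\,dw$. Put
\[
\bar\nu(z,w)=\int_w^\infty\nu(z,r)\,dr,\quad N_z(w)=1+\bar\nu(z,w),\quad N_*=\inf_zN_z,\quad \eta(z,w)=\frac{w\,\nu(z,w)}{N_z(w)}.
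\]
Then $N_*(0+)=\infty$, and there are $C_0\ge1$ and $\beta\in(0,1)$ such that, for all $z$,
\begin{equation}\label{scaling}
\eta(z,w)\le C_0,\qquad N_z(w)\le C_0(v/w)^\beta N_z(v),\qquad 0<w\le v.
\end{equation}
\end{assumption}

We call $\beta$ the order of the clock. Note that $N_z(w)\le C(1+w^{-\beta})$. No lower scaling is assumed, so slowly varying tails are allowed.

The last assumption concerns the dependence on time. Let $\mathsf d$ be either the Euclidean metric or the discrete metric on $\R^d$, and put $D(z,z')=1\wedge(\mathsf d(x,x')+|s-s'|)$.

\begin{assumption}{T}
For all $R,p\ge1$ there is $C$ with the following property. Whenever $x\in\R^d$ and $s<s'\le s+R$, one can realize on one probability space copies $X,X'$ of the process, started at $(x,s)$ and $(x,s')$, such that
\[
\ex\big[D(X_r,X'_r)^p;\ \sigma_r\wedge\sigma'_r<s+R\big]\le Ce^{Cr}(s'-s)^p,\qquad r\ge0.
\]
\end{assumption}

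A Markov additive process satisfies (T) with $X'=X+(0,s'-s)$, and in that case we use the discrete metric. With the Euclidean metric, (T) is the usual stability estimate for a stochastic equation with Lipschitz coefficients; see Subsection \ref{ss:sde}.

\subsection{The governing operators}
Fix $t\in\R$, let $L_t=\inf\{r:\sigma_r>t\}$, and write $v=t-s$ for the residual time. The operators of \cite[Section 2]{BT25} are obtained from $\cA$ by reversing the clock and stopping it at $v=0$. The spatial part of the jump that crosses $v=0$ is kept by $\fA^+$ and discarded by $\fA^-$. With $z=(x,t-v)$, they read
\begin{align}
\fA^+q(x,v)&=G_{t-v}q(\cdot,v)(x)+\int\big(q(x+y,(v-w)\vee0)-q(x+y,v)\big)K(z;d\zeta),\label{Aplus}\\
\fA^-q(x,v)&=\fA^+q(x,v)-\int_{[w\ge v]}\big(q(x+y,0)-q(x,0)\big)K(z;d\zeta).\label{Aminus}
\end{align}
For smooth $q$, expanding $G_{t-v}$ in \eqref{Aplus} gives the Courr\`ege form of \cite[Section 2.3]{BT25}. In the Markov additive case the operators do not depend on $t$. The candidate solutions of \eqref{problem} are
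\begin{equation}\label{qpm}
q^+(x,v)=\ex^{(x,t-v)}u(A_{L_t}),\qquad q^-(x,v)=\ex^{(x,t-v)}u(A_{L_t-}),
\end{equation}
where $A_{0-}=A_0$. Under (W), the compensation formula shows that $\sigma$ a.s.\ does not jump onto $t$. Hence $A_{L_t-}$ is a.s.\ the value of the CTRW limit at time $t$, by \cite[Proposition 2.2]{BT25}.

Applying the operators to $u\in\cC$, regarded as a function independent of $v$, gives
\[
g^+(z)=G_su(x),\qquad g^-(z)=G_su(x)-\int_{[w\ge t-s]}\big(u(x+y)-u(x)\big)K(z;d\zeta),\qquad s<t.
\]

\begin{definition}\label{d:adm}
A function $u\in\cC$ is admissible for $\fA^\pm$ if $g=g^\pm$ is bounded and
\begin{equation}\label{adm}
|g(z)-g(z')|\le \frac{C\,D(z,z')}{1\wedge(t-s)\wedge(t-s')},\qquad s,s'<t.
\end{equation}
\end{definition}

In the Markov additive case $g^+=Gu$ does not depend on $s$ and $\mathsf d$ is discrete. Therefore \emph{every $u\in\cD(G)$ is admissible for $\mathfrak A^+$}. Other cases are discussed in Section \ref{s:examples}.

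By a \emph{source} we mean a bounded function $g$ on $\R^{d+1}$ which is zero on $[s\ge t]$, is continuous on $[s<t]$, and tends to $0$ as $|x|\to\infty$, locally uniformly in $s<t$. If $u$ is admissible, then $g^\pm$, extended by zero, is a source. This follows from (G), the weak continuity of $K$, and $K(z;w=v)=0$. For a source $g$ we put
\[
Ug(z)=\ex^z\int_0^{L_t}g(X_r)\,dr,\qquad g_\eps(z)=g(z)\,\psi\big((t-s)/\eps\big).
\]

\begin{lemma}\label{l:basic}
Assume {\rm(G)} and {\rm(W)}, and let $R\ge1$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The clock is strictly increasing and unbounded. For every $c>0$ there is $C$ such that $\pr^z(L_t>r)\le Ce^{-cr}$ whenever $t-s\le R$.
\item If $g$ is a source, then $Ug$ is continuous and is zero on $[s\ge t]$. On $[s\ge t-R]$ it is bounded and tends to $0$ uniformly as $|x|\to\infty$. Moreover, $Ug_\eps\to Ug$ uniformly as $\eps\to0$, and
$\ex^zUg(X_r)=Ug(z)-\ex^z\int_0^rg(X_h)\,dh$.
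\item If $u$ is admissible for $\fA^\pm$, then $q^\pm(x,t-s)=u(x)+Ug^\pm(x,s)$ for $s\le t$.
\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{a:basic}.

\section{State-dependent clocks and their renewal measures}\label{s:renewal}
We consider two alternative conditions, in which $\beta$ is the order from (W).

\begin{assumption}{H1}
We have $\beta<1/2$, and there is $w_0>0$ such that $\eta(z,w)\le\beta$ for all $z$ and $w\le w_0$.
\end{assumption}

\begin{assumption}{H2}
The map $z\mapsto\eta(z,\cdot)\in L^\infty(0,\infty)$ is uniformly continuous and, uniformly in $z$,
\begin{equation}\label{coupling}
\int_{y\in\R^d}(1\wedge|y|^2)\,K(z;dy,dw)\le C\,\frac{dw}{w}\qquad\text{on }(0,\infty).
\end{equation}
\end{assumption}

The left-hand side of \eqref{coupling} has bounded total mass by (G), so \eqref{coupling} only prevents its density from having tall spikes. Put $\theta_*=1-\beta$ under (H1) and $\theta_*=1$ under (H2). In both cases $\theta_*>\beta$.

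\begin{theorem}\label{t:renewal}
Assume {\rm(G)}, {\rm(W)}, and either {\rm(H1)} or {\rm(H2)}. For all $\theta\in(0,\theta_*)$ and $R\ge1$ there is $C$ such that
\begin{equation}\label{renewal}
\ex^{(x,s)}\int_0^{L_t}(t-\sigma_r)^{-\theta}\,dr\le C(t-s)^{-\theta},\qquad x\in\R^d,\quad 0<t-s\le R.
\end{equation}
\end{theorem}

In particular, the mean time that the clock spends in $(t-\delta,t)$ is at most $C(\delta/(t-s))^\theta$. Under (H2), the renewal function $t\mapsto\ex^zL_t$ is therefore locally H\"older continuous on $(s,\infty)$ with every exponent below one.

The proof needs a barrier for a frozen clock that remains a barrier for nearby clocks. Let $\cN$ be the class of non-increasing, locally Lipschitz functions $N:(0,\infty)\to[1,\infty)$ with $N(0+)=\infty$ which satisfy \eqref{scaling}. Here the escape rate of $N$ is $\eta_N(w)=w\,n(w)/N(w)$, where $n=-N'$, and bounds on it are understood almost everywhere. Define
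\[
\partial^NF(v)=N(v)F(v)+\int_0^v\big(F(v)-F(v-w)\big)\,n(w)\,dw,\qquad v>0.
\]
If $F$ is extended by zero to $(-\infty,0]$, then
\begin{equation}\label{frozen}
\int\big(F(v-w)-F(v)\big)K(z;d\zeta)=F(v)-\partial^{N_z}F(v).
\end{equation}

\begin{lemma}\label{l:barrier}
Let $\theta\in(0,1)$. There are $C,\eps>0$, depending only on $\theta,\beta,C_0$, such that for every $N\in\cN$ there is a smooth $F:(0,\infty)\to[0,\infty)$ with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item $|F^{(j)}(v)|\le Cv^{-\theta-j}/N(v)$ for $j=0,1,2$.
\item $|F(v)-F(v-w)|\le C\,\dfrac wv\,\dfrac{(v-w)^{-\theta}}{N(v)}$ for $0<w<v$.
\item If $\widetilde N\in\cN$ and $|\eta_{\widetilde N}-\eta_N|\le\eps$ a.e., then $\partial^{\widetilde N}F(v)\ge\dfrac14\,\dfrac{\widetilde N(v)}{N(v)}\,v^{-\theta}$ for all $v>0$.
\end{enumerate}
\end{lemma}
The lemma is proved in Appendix \ref{a:barrier}. The tails $N$ and $\widetilde N$ in (c) need not be comparable. We will use (b) together with the Beta integral
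\begin{equation}\label{beta}
\int_0^v\frac wv\,(v-w)^{-\theta}\Big(\frac vw\Big)^{\gamma}\frac{dw}w=B(1-\theta,1-\gamma)\,v^{-\theta},\qquad 0\le\gamma<1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:renewal}]
It suffices to find $\Phi\ge0$ on $\R^{d+1}$ which is zero on $[v\le0]$, is of class $C^2_b$ on each set $[v\ge\delta]$, $\delta>0$, and satisfies
\begin{equation}\label{lyap}
\Phi(z)\le Cv^{-\theta},\qquad \cA\Phi(z)\le C-c\,v^{-\theta},\qquad v=t-s>0.
\end{equation}
(The integral in $\cA\Phi$ converges because $\theta<1$ and $\nu(z,\cdot)$ is locally bounded.) Indeed, $\Phi_\delta=\Phi\,\psi(2v/\delta)$ belongs to $C_b^2$, satisfies $0\le\Phi_\delta\le\Phi$, and equals $\Phi$ on $[v\ge\delta/2]$. Hence $\cA\Phi_\delta\le\cA\Phi$ on $[v\ge\delta]$. Dynkin's formula for $\Phi_\delta$ at time $L_{t-\delta}$ gives
\[
c\,\ex^z\int_0^{L_{t-\delta}}(t-\sigma_r)^{-\theta}dr\le\Phi(z)+C\,\ex^zL_t.
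\]
Letting $\delta\to0$ and using Lemma \ref{l:basic}(a), we get \eqref{renewal}.

\smallskip
\emph{The case} (H1). Take $\Phi(z)=F(v)=v^{-\theta}$ for $v>0$. Writing $N_z(w)=N_z(v)+\int_w^v\nu(z,r)\,dr$ and using Fubini's theorem, we have
\[
(1-\theta)\int_0^vN_z(w)(v-w)^{-\theta}dw=N_z(v)v^{1-\theta}+\int_0^v\big(v^{1-\theta}-(v-w)^{1-\theta}\big)\nu(z,w)\,dw.
\]
Subtracting $\int_0^vw\,\nu(z,w)(v-w)^{-\theta}dw$ from both sides gives
\[
v\,\partial^{N_z}F(v)=\int_0^v\big(1-\theta-\eta(z,w)\big)N_z(w)(v-w)^{-\theta}dw.
\]
For $v\le w_0$ it follows that $\partial^{N_z}F(v)\ge(1-\theta-\beta)N_*(v)v^{-\theta}$. By \eqref{frozen} and $N_*(0+)=\infty$, there is $v_0>0$ such that $\cA\Phi\le-v^{-\theta}$ for $v\le v_0$. For $v\ge v_0$, the same identity and $N_z(w)\le C(1+w^{-\beta})$ show that $\cA\Phi$ is bounded. This proves \eqref{lyap}.

\smallskip
\emph{The case} (H2). Let $\eps$ be given by Lemma \ref{l:barrier}. Consider the cubes $B_i=\delta_0(i+(-1,1)^{d+1})$, $i\in\mathbb Z^{d+1}$. Choose $\delta_0$ so small that $|\eta(z,\cdot)-\eta(z',\cdot)|\le\eps$ a.e.\ whenever $z,z'$ lie in the same cube. Let $0\le\chi_i\in C_c^\infty(B_i)$ be translates of one function, with $\sum_i\chi_i^2=1$.

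On each cube we freeze the clock at its lower envelope
\[
N_i=\inf_{z'\in B_i}N_{z'}\ge N_*.
\]
An infimum of functions with a common Lipschitz constant has that Lipschitz constant. Applied to $\tau\mapsto\log N_{z'}(e^\tau)$, this gives $\eta_{N_i}\le C_0$. The other conditions also pass to the infimum, so $N_i\in\cN$. Applied to $\tau\mapsto\log N_{z'}(e^\tau)-\log N_z(e^\tau)$, it gives $|\eta_{N_i}-\eta(z,\cdot)|\le\eps$ a.e.\ for each $z\in B_i$. Let $F_i$ be the barrier of $N_i$, extended by zero, and put
\[
\Phi(z)=\sum_i\chi_i(z)^2F_i(v),\qquad S(z)=v^{-\theta}\sum_i\chi_i(z)^2\,\frac{N_z(v)}{N_i(v)}\ \ge\ v^{-\theta}.
\]
The regularity of $\Phi$ and the first bound in \eqref{lyap} follow from Lemma \ref{l:barrier}(a).

Write $\Delta_i=F_i(v-w)-F_i(v)$. Then $\cA\Phi(z)=I_1+I_2+I_3$, where
\begin{gather*}
I_1=\sum_iF_i(v)\,\cA\chi_i^2(z),\qquad I_2=\sum_i\chi_i(z)^2\int\Delta_i\,K(z;d\zeta),\\
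I_3=\sum_i\int\big(\chi_i(z+\zeta)^2-\chi_i(z)^2\big)\Delta_i\,K(z;d\zeta).
\end{gather*}
The estimates below also justify the exchange of sums and integrals. Each point lies in at most $2^{d+1}$ cubes, so (G) gives $\sum_i|\cA\chi_i^2|\le C$. By \eqref{frozen} and Lemma \ref{l:barrier}(a),(c),
\begin{equation}\label{I12}
I_1+I_2\le-\frac14S(z)+\frac{Cv^{-\theta}}{N_*(v)}.
\end{equation}

The term $I_3$ contains the coupling. For any $\kappa\in(0,1)$,
\[
\big|\chi_i(z+\zeta)^2-\chi_i(z)^2\big|\le\kappa\,\chi_i(z)^2+\frac2\kappa\big(\chi_i(z+\zeta)-\chi_i(z)\big)^2,
\]
and $\sum_i(\chi_i(z+\zeta)-\chi_i(z))^2\le C(1\wedge|\zeta|^2)$. Hence
\begin{equation}\label{I3}
|I_3|\le\kappa\sum_i\chi_i(z)^2\int_0^\infty|\Delta_i|\,\nu(z,w)\,dw+\frac C\kappa\int\sup_i|\Delta_i|\,(1\wedge|\zeta|^2)\,K(z;d\zeta).
\end{equation}
For $w<v$, \eqref{scaling} gives $\nu(z,w)\le C_0^2N_z(v)(v/w)^\beta/w$. For $w\ge v$ we have $|\Delta_i|=F_i(v)$. By Lemma \ref{l:barrier}(a),(b) and \eqref{beta}, the first term in \eqref{I3} is thus at most $C\kappa S(z)$.

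By \eqref{coupling} and \eqref{scaling}, the $w$-marginal of $(1\wedge|\zeta|^2)K(z;d\zeta)$ has density at most $C/w$ on $(0,\infty)$. Its total mass is bounded by (G). We use the first fact, with \eqref{beta}, for $0<w<v$, and the second for $w\ge v$. Since $\Delta_i=0$ for $w=0$, the second term in \eqref{I3} is at most $C\kappa^{-1}v^{-\theta}/N_*(v)$.

Fixing $\kappa$ small and adding \eqref{I12}, we arrive at
\[
\cA\Phi(z)\le-\frac18v^{-\theta}+\frac{Cv^{-\theta}}{N_*(v)}.
\]
Since $N_*(0+)=\infty$, this implies \eqref{lyap}.
\end{proof}

\section{The governing equations of the limit processes}\label{s:main}
The following notion corresponds to \cite[Definition 4.1]{BT25}, with the uniqueness class of that paper included.

\begin{definition}\label{d:sol}
A function $q:\R^d\times[0,\infty)\to\R$ is a pointwise solution of \eqref{problem} if:
\begin{itemize}
\item $q$ is continuous and tends to $0$ as $|x|\to\infty$, locally uniformly in $v\ge0$;
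\item $q(\cdot,v)\in\cD(G_{t-v})$ for every $v>0$;
\item the integral in \eqref{Aplus} converges absolutely for every $x$ and every $v>0$;
\item both equalities in \eqref{problem} hold at every point.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:main}
Assume {\rm(G)}, {\rm(W)}, {\rm(T)}, and either {\rm(H1)} or {\rm(H2)}. Let $u$ be admissible for $\fA^\pm$. Then \eqref{problem} has exactly one pointwise solution, namely the function $q^\pm$ in \eqref{qpm}. Moreover, for all $\theta\in(0,\theta_*)$ and $R\ge1$,
\begin{equation}\label{holder}
\|q^\pm(\cdot,v)-q^\pm(\cdot,v')\|\le C\Big(\frac{v-v'}{v'}\Big)^\theta,\qquad 0<v'<v\le R.
\end{equation}
\end{theorem}

By \eqref{qpm}, the solution depends on $u$ contractively in the supremum norm.

\begin{theorem}\label{t:sharp}
There are a Markov additive process on $\R\times\R$ and a function $u\in C_c^\infty(\R)$ with the following properties. The process satisfies {\rm(G)}, {\rm(W)}, {\rm(T)} and \eqref{coupling}, and $\eta\le1/2$ everywhere. The problem \eqref{problem} for $\mathfrak A^+$ has no pointwise solution.
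\end{theorem}

Thus, under (G), (W) and (T), the bound $\eta\le\beta$ guarantees pointwise solvability for all admissible data \emph{if and only if} $\beta<1/2$. The same example shows that the uniform continuity in (H2) cannot be dropped.

\subsection{Proof of Theorem \ref{t:main}}
It is convenient to work in the variable $s$. Put
\[
\cM f(z)=\int\big(f(x+y,s+w)-f(x+y,s)\big)K(z;d\zeta),\qquad \cL f(z)=G_sf(\cdot,s)(x)+\cM f(z).
\]
Given $q$ with $q(\cdot,0)=u$, let $f(x,s)=q(x,(t-s)\vee0)-u(x)$. Then \eqref{Aplus} and \eqref{Aminus} give $\fA^\pm q(x,t-s)=\cL f(z)+g^\pm(z)$. So \eqref{problem} is equivalent to
\begin{equation}\label{poisson}
\cL f=-g\ \text{ on }[s<t],\qquad f=0\ \text{ on }[s\ge t],
\end{equation}
with $g=g^\pm$. By Lemma \ref{l:basic}(c), $q^\pm$ corresponds to $f=Ug$. There are three steps:
\begin{enumerate}[label=(\roman*)]
\item we prove \eqref{holder};
\item we show that this regularity in time forces $Ug$ to solve \eqref{poisson} pointwise;
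\item we prove uniqueness.
\end{enumerate}

\emph{Step} (i). Fix $\theta<\theta_*$. Let $\Psi(z)=(t-s)^{-\theta}$ for $s<t$, and $\Psi(z)=0$ otherwise. We claim that
\begin{equation}\label{gdiff}
|g(z)-g(z')|\le C\,D(z,z')^\theta\big(\Psi(z)+\Psi(z')\big),\qquad s,s'\ge t-R.
\end{equation}
If $s,s'<t$, this follows by interpolating between \eqref{adm} and the boundedness of $g$. If $s<t\le s'$, it holds because $D(z,z')\ge(t-s)/R$. If $s,s'\ge t$, both sides are zero.

Let $t-R\le s<s'<t$. Choose $\theta'\in(\theta,\theta_*)$ so close to $\theta$ that $p=\theta'/(\theta'-\theta)$ satisfies $\theta p\ge1$. Take the coupling from (T) for the exponent $2\theta p$, and write $D_r=D(X_r,X'_r)$. By the Cauchy--Schwarz inequality, and Lemma \ref{l:basic}(a) with $c$ large,
\[
\int_0^\infty\ex\big[D_r^{\theta p};\,\sigma_r\wedge\sigma_r'<t\big]dr
\le C(s'-s)^{\theta p}\int_0^\infty e^{Cr}\,\pr(\sigma_r\wedge\sigma_r'<t)^{1/2}dr\le C(s'-s)^{\theta p}.
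\]
Now \eqref{gdiff}, H\"older's inequality and Theorem \ref{t:renewal} with exponent $\theta'$ give
\begin{align}
|Ug(x,s)-Ug(x,s')|&\le C\,\ex\int_0^\infty D_r^\theta\big(\Psi(X_r)+\Psi(X_r')\big)dr\notag\\
&\le C(s'-s)^\theta\Big(\ex\int_0^\infty\big(\Psi(X_r)+\Psi(X'_r)\big)^{\theta'/\theta}dr\Big)^{\theta/\theta'}
\le C\Big(\frac{s'-s}{t-s'}\Big)^\theta.\label{Uholder}
\end{align}
This is \eqref{holder}.

\smallskip
\emph{Step} (ii). Since $\theta_*>\beta$, existence follows from Lemma \ref{l:basic}(b) and the next proposition. Its proof uses the touching argument from the theory of viscosity solutions; see \cite{CK15} for the relation of that theory to martingale problems.

\begin{proposition}\label{p:freeze}
Assume {\rm(G)} and {\rm(W)}. Let $g$ be a source and $\theta\in(\beta,1]$. Suppose that, for every $R$, the function $H=Ug$ satisfies the final bound in \eqref{Uholder}. Then, for every $s<t$ and every $x$, we have $H(\cdot,s)\in\cD(G_s)$, the integral $\cM H(z)$ converges absolutely, and $\cL H(z)=-g(z)$.
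\end{proposition}

\begin{proof}
For $\delta<v/2$ and $v\le R$, the contribution of $[w\le\delta]$ to $\cM H(z)$ is absolutely bounded by
\[
Cv^{-\theta}\int_0^\delta w^\theta\nu(z,w)\,dw\le Cv^{-\theta}\delta^{\theta-\beta}.
\]
If the factor $\psi(w/\delta)$ is inserted in the integral, the result is continuous in $z$ and tends to $0$ as $|x|\to\infty$. This follows from Lemma \ref{l:basic}(b), the weak continuity of $K$, and (G). Hence $\cM H$ converges absolutely, the function $k=-g-\cM H$ is continuous on $[s<t]$, and $k(\cdot,s)\in C_0(\R^d)$.

Fix $s_0<t$ and write $H_0=H(\cdot,s_0)$, $k_0=k(\cdot,s_0)$. We claim that
\begin{equation}\label{dissip}
\|H_0-\varphi\|\le\|(H_0-k_0)-(\varphi-G_{s_0}\varphi)\|,\qquad\varphi\in\cC.
\end{equation}
Suppose that $M=\sup(H_0-\varphi)>0$. Put $\omega_n(s)=n(s-s_0)^2/(1+(s-s_0)^2)$ and $\Omega=[s\ge s_0-1]$. For large $n$, the function $H-\varphi-\omega_n$ attains its maximum over $\Omega$ at a point $z_n=(x_n,s_n)$ with $s_0-1<s_n<t$. This maximum is at least $M$. Hence $(x_n)$ is bounded and $s_n\to s_0$. Along a subsequence $x_n\to x_*$, where $(H_0-\varphi)(x_*)=M$.

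Let $\Theta$ be $\varphi+\omega_n-H$ minus its value at $z_n$. Then $\Theta\ge0$ on $\Omega$, and the process cannot leave $\Omega$. By (G), Dynkin's formula and Lemma \ref{l:basic}(b),
\[
\lim_{r\downarrow0}r^{-1}\ex^{z_n}\Theta(X_r)=G_{s_n}\varphi(x_n)+\cM\omega_n(z_n)+g(z_n).
\]
Let $\chi\in C_c^\infty(\R^{d+1})$ vanish near $z_n$ and satisfy $0\le\chi\le\Theta$ on $\Omega$. The limit above is at least $\cA\chi(z_n)=\int\chi(z_n+\zeta)K(z_n;d\zeta)$. Let $\chi$ tend to $\Theta$ pointwise on $[s\ge s_n]$. Using Fatou's lemma, and then $\Theta(x_n+y,s_n)\ge0$, we see that the limit is at least
\[
\int\Theta(z_n+\zeta)K(z_n;d\zeta)\ge\cM\Theta(z_n)=\cM\omega_n(z_n)-\cM H(z_n).
\]
The terms $\cM\omega_n$ cancel, and we get $G_{s_n}\varphi(x_n)\ge k(z_n)$. In the limit, $G_{s_0}\varphi(x_*)\ge k_0(x_*)$. Therefore
\[
M\le\big((H_0-k_0)-(\varphi-G_{s_0}\varphi)\big)(x_*).
\]
The same argument applied to $-g$ and $-\varphi$ completes the proof of \eqref{dissip}.

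Since $\cC$ is a core, there are $\varphi_j\in\cC$ with $\varphi_j-G_{s_0}\varphi_j\to H_0-k_0$ uniformly. By \eqref{dissip}, $\varphi_j\to H_0$, and so $G_{s_0}\varphi_j\to k_0$. As $G_{s_0}$ is closed, $H_0\in\cD(G_{s_0})$ and $G_{s_0}H_0=k_0$.
\end{proof}

\emph{Step} (iii). We use the following maximum principle, which extends those in \cite{ASTT24,BT25}.

\begin{proposition}[Positive maximum principle]\label{p:max}
Assume {\rm(G)} and {\rm(W)}. Let $f$ be continuous on $[s\ge t-R]$, be zero on $[s\ge t]$, and tend to $0$ uniformly as $|x|\to\infty$. Suppose that, for $t-R\le s<t$, we have $f(\cdot,s)\in\cD(G_s)$ and $\cM f$ converges absolutely. If $M=\sup f>0$, then at some point $z$ with $t-R\le s<t$,
\[
\cL f(z)<0\qquad\text{and}\qquad\cL f(z)\le-M\,\bar\nu(z,t-s).
\]
\end{proposition}

\begin{proof}
Among the maximum points of $f$, choose $z=(x,s)$ with the largest $s$. Let $\chi\in C_c^\infty(\R^d)$ vanish near $x$ and satisfy $0\le\chi\le M-f(\cdot,s)$. Then $f(\cdot,s)+\chi\in\cD(G_s)$ has a positive maximum at $x$. Hence
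\[
G_sf(\cdot,s)(x)\le-G_s\chi(x)=-\int\chi(x+y)K(z;d\zeta).
\]
Let $\chi\to M-f(\cdot,s)$ pointwise, use Fatou's lemma, and add $\cM f(z)$. This gives
\[
\cL f(z)\le\int\big(f(z+\zeta)-M\big)K(z;d\zeta).
\]
The integrand is non-positive. It is negative for $w>0$, by the choice of $z$, and equals $-M$ for $w\ge t-s$. Since $K(z;w>0)>0$, both inequalities follow.
\end{proof}

The difference $f$ of two solutions of \eqref{poisson} satisfies $\cL f=0$. Proposition \ref{p:max}, applied to $\pm f$ for every $R$, gives $f=0$. This proves Theorem \ref{t:main}.\qed

\subsection{Proof of Theorem \ref{t:sharp}}
The process has two kinds of jumps. Jumps of the first kind move $A$ and $\sigma$ by the same amount, and they slow down as $A$ approaches $1$. This makes the solution irregular at $v=1$. Jumps of the second kind move only $\sigma$ and occur only near $x=0$. They detect the irregularity.

Put $\Lambda(w)=\frac12\log(1+1/w)$ and $\ell(x)=1\wedge(1-x)_+$. Let $\mu_1(x,\cdot)$ and $\mu_0(x,\cdot)$ be the densities on $(0,\infty)$ whose tails are
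\[
\bar\mu_1(x,w)=\begin{cases}\Lambda(\ell(x))\sqrt{\ell(x)/w},&w<\ell(x),\\ \Lambda(w),&w\ge\ell(x),\end{cases}
\qquad
\bar\mu_0(x,w)=\frac{(1-4|x|)_+}{(w+\sqrt{|x|})^{1/2}}.
\]
Both tails are at most $w^{-1/2}$. We consider
\[
\cA f(x,s)=\int_0^\infty\big(f(x+w,s+w)-f(x,s)\big)\mu_1(x,w)\,dw+\int_0^\infty\big(f(x,s+w)-f(x,s)\big)\mu_0(x,w)\,dw.
\]

\emph{Construction of the process.} Let $W_j(x,\tau)\le\tau^{-2}$ be the length of $\{w:\bar\mu_j(x,w)>\tau\}$. Let $\Pi_0,\Pi_1$ be independent Poisson measures on $(0,\infty)^2$ with Lebesgue intensity. Consider
\[
A_r=x+\int_0^r\!\!\int W_1(A_{h-},\tau)\,\Pi_1(dh,d\tau),\qquad
\sigma_r=s+A_r-x+\int_0^r\!\!\int W_0(A_{h-},\tau)\,\Pi_0(dh,d\tau).
\]
As a function of $\ell$, the tail $\bar\mu_1$ is continuous, and $|\partial_\ell\bar\mu_1|\le(1+\Lambda(\ell))\1_{[w<\ell]}/(2\sqrt{\ell w})$. Consequently
\[
\int_0^\infty|W_1(x,\tau)-W_1(x',\tau)|\,d\tau=\int_0^\infty|\bar\mu_1(x,w)-\bar\mu_1(x',w)|\,dw\le\mathsf m(|\ell(x)-\ell(x')|),
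\]
where $\mathsf m(r)=\int_0^r(1+\Lambda(w))\,dw$. This function is increasing and concave, and $\int_{0+}dr/\mathsf m(r)=\infty$.

If $\ell$ is replaced by $\ell\vee\eps$, the first equation has an $L^1$-Lipschitz coefficient and is solved by Picard iteration. For solutions $A,A'$ with parameters $(x,\eps)$ and $(x',\eps')$, where $\eps,\eps'\ge0$, Jensen's inequality shows that $e(r)=\ex\sup_{h\le r}|A_h-A_h'|$ satisfies
\[
e(r)\le|x-x'|+\int_0^r\mathsf m\big(e(h)+|\eps-\eps'|\big)\,dh.
\]
By Osgood's lemma, the solutions converge as $\eps\to0$, and the equation with $\eps=0$ has a unique solution, which is continuous in probability in $x$. The function $W_0$ is continuous in $x$ and bounded by $\tau^{-2}$, so $\sigma_r$ is continuous in probability in $(x,s)$ too. The increments of both coordinates are dominated by a subordinator that does not depend on $(x,s)$. Hence $X$ is a conservative, Markov additive Feller process. By It\^o's formula its generator equals $\cA$ on $C_c^\infty(\R^2)$.

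Assumptions (G) and (T) are now clear. We have $w\mu_0\le\bar\mu_0/2$ and, since $-w\Lambda'(w)\le1/2$, also $w\mu_1\le(1+\bar\mu_1)/2$. So $\eta\le1/2$. This gives \eqref{scaling} with $\beta=1/2$, and also \eqref{coupling}, because $|y|\le w$. Distinguishing the cases $\ell(x)\le\sqrt w$ and $\ell(x)>\sqrt w$, we find $\bar\mu_1(x,w)\ge\Lambda(\sqrt w)\wedge\Lambda(1)w^{-1/4}$ for $w\le1$. Thus (W) holds.

\smallskip
\emph{The renewal measure near $1$.} Let $A$ start at $x\in[0,1)$, and let $m_x$ be its mean occupation measure on $[x,1)$. Apply Dynkin's formula, at the passage time of $A$ over $1$, to functions whose derivative lies in $C_c^\infty(x,1)$. We obtain, for a.e.\ $y\in(x,1)$,
\[
1=\int_{[x,y)}\bar\mu_1(y',y-y')\,m_x(dy')=\int_{[x,y)}\frac{\Lambda(1-y')\sqrt{1-y'}}{\sqrt{y-y'}}\,m_x(dy').
\]
This is Abel's equation. Convolution with $y^{-1/2}$ solves it:
\begin{equation}\label{abel}
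m_x(dy)=\frac{dy}{\pi\sqrt{y-x}\,\sqrt{1-y}\,\Lambda(1-y)},\qquad x\le y<1.
\end{equation}

Now start $X$ at $(0,0)$, and let $T$ be the passage time of $A$ over $1/4$. Given $A$, the number of jumps of the second kind is Poisson with mean at most $\int_0^TA_r^{-1/4}dr$. This is a.s.\ finite by \eqref{abel}, and no such jump occurs after $T$. Also $\pr(A_T\le1/2)>0$, by the compensation formula. So, with positive probability, $A_T\le1/2$ and no jump of the second kind occurs up to $T$. On this event $\sigma\equiv A$. The strong Markov property at $T$ and \eqref{abel} yield
\begin{equation}\label{lower}
\ex^{(0,0)}\int_0^\infty\1_{[1-w\le\sigma_r<1]}\,dr\ge c\int_0^w\frac{dy}{\sqrt y\,\Lambda(y)}\ge\frac{c\,\sqrt w}{\log(1/w)},\qquad 0<w\le\frac12.
\end{equation}

\smallskip
\emph{The function $q^+$ is not a solution.} Take $u\in C_c^\infty(\R)$ with $0\le u\le1$, $u=1$ on $[0,1]$ and $u=0$ on $[2,\infty)$. Then $Gu\le-\Lambda(2)$ on $[0,1]$. Under $\pr^{(0,0)}$ we have $0\le A_r\le\sigma_r$. By Lemma \ref{l:basic}(c), translation invariance and \eqref{lower},
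\[
q^+(0,1-w)-q^+(0,1)=-\ex^{(0,0)}\int_0^\infty Gu(A_r)\1_{[1-w\le\sigma_r<1]}\,dr\ge\frac{c\,\sqrt w}{\log(1/w)}.
\]
Since $\mu_0(0,w)=\frac12w^{-3/2}$, it follows that
\[
\int_0^{1/2}\big(q^+(0,1-w)-q^+(0,1)\big)\mu_0(0,w)\,dw=+\infty.
\]
So the integral in \eqref{Aplus} does not converge at $(x,v)=(0,1)$. The divergence comes from jumps with $y=0$, so it does not depend on how the spatial increments are grouped in \eqref{Aplus}.

\smallskip
\emph{There is no other solution.} Suppose that $q$ is a pointwise solution, and let $f$ be the corresponding solution of \eqref{poisson}, with $g=Gu$ on $[s<t]$. The source $g_\eps$ is Lipschitz in $s$. By translation invariance,
\[
|Ug_\eps(x,s)-Ug_\eps(x,s')|\le C_\eps(s'-s)\,\ex^{(x,s)}L_t,\qquad s<s'.
\]
Proposition \ref{p:freeze} with $\theta=1$ gives $\cL Ug_\eps=-g_\eps$. Hence $|\cL(f-Ug_\eps)|\le\|g\|\1_{[t-s<\eps]}$. Apply Proposition \ref{p:max} to $\pm(f-Ug_\eps)$. Its first inequality forces $t-s<\eps$ at the point it provides, and its second inequality then gives
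\[
|f-Ug_\eps|\le\frac{\|g\|}{N_*(\eps)-1}.
\]
Letting $\eps\to0$, we get $f=Ug$, that is, $q=q^+$. This is a contradiction.\qed

\section{The theorem in action}\label{s:examples}

\subsection{Position-dependent waiting times}\label{ss:map}
Suppose that
\begin{equation}\label{stablelike}
\nu(z,w)=k(z,w)\,w^{-1-\alpha(z)},\qquad 0<\alpha_0\le\alpha(z)\le\beta<1,\qquad c\le k\le C,
\end{equation}
where $\alpha$ and $k$ are uniformly continuous in $z$, uniformly in $w$. The function $k$ need only be measurable in $w$. Then $N_z(w)$ is comparable to $1+w^{-\alpha(z)}$, and
\[
\eta(z,w)=\frac{k(z,w)}{w^{\alpha(z)}+\int_1^\infty k(z,wr)\,r^{-1-\alpha(z)}\,dr}.
\]
The integral here is bounded away from $0$ and is uniformly continuous in $z$, uniformly in $w$. Also, $w^\alpha|\log w|/(w^\alpha+c)^2$ is bounded for $w>0$ and $\alpha\in[\alpha_0,\beta]$. Hence (W) and the continuity condition in (H2) hold. They also hold for the gamma-type kernel $\nu(z,w)=k(z)e^{-w}/w$, with $k$ as above.

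Now let $X$ be any Markov additive Feller process with such waiting times that satisfies (G)(a) and \eqref{coupling}. Theorem \ref{t:main} solves the overshooting problem for every $u\in\cD(G)$. To treat the undershooting problem, define $j_u$ by
\[
j_u(z,w)\,dw=\int_{y\in\R^d}\big(u(x+y)-u(x)\big)K(z;dy,dw),\qquad w>0,
\]
so that $g^-(z)=g^+(z)-\int_{t-s}^\infty j_u(z,w)\,dw$. Then $u\in\cD(G)$ is admissible for $\mathfrak A^-$ if $\int_0^\infty|j_u|\,dw$ and $w|j_u|$ are bounded. When $K$ is symmetric in $y$, Taylor's formula, (G) and \eqref{coupling} show that this holds for all $u\in C_c^\infty(\R^d)$.

In the uncoupled case, \eqref{coupling} is trivial and $j_u=0$. We obtain, for every $u\in\cD(G)$, a unique pointwise solution of
\[
\int_0^\infty\big(q(x,v)-q(x,(v-w)\vee0)\big)\nu(x,w)\,dw=Gq(\cdot,v)(x),\qquad q(\cdot,0)=u.
\]
This is the Marchaud form of the equation solved in the mild sense in \cite{ST20}.

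\subsection{Coupled walks that are not Markov additive}\label{ss:sde}
Let $b,\Sigma,\alpha$ be of class $C_b^3$ on $\R^{d+1}$, with $0<\alpha_0\le\alpha\le\beta<1$. Let $\varpi$ be a probability measure on $\R^d$ with all moments finite, and let $m>0$. Put $m'=2m$ if $\varpi$ is symmetric and $m'=m$ otherwise, and assume that $m'>\beta$. Consider
\begin{align*}
\cA f(z)={}&b(z)\cdot\nabla_xf(z)+\tfrac12\operatorname{tr}\big(\Sigma\Sigma^\top(z)\nabla_x^2f(z)\big)\\
&+\int_0^\infty\!\!\int\big(f(x+w^m\xi,s+w)-f(x,s)\big)\,\varpi(d\xi)\,\frac{\alpha(z)\,w^{-1-\alpha(z)}}{\Gamma(1-\alpha(z))}\,dw.
\end{align*}
The matrix $\Sigma$ may be degenerate. We check that \emph{both problems \eqref{problem} have a unique pointwise solution for every $u\in C_c^\infty(\R^d)$}.

The waiting times have the form \eqref{stablelike}, and $m'>\beta$ gives (G)(a) and \eqref{coupling}. So (W) and (H2) hold. The process solves a stochastic equation driven by a Brownian motion and by a Poisson measure with intensity $dr\,d\tau\,\varpi(d\xi)$. An atom $(\tau,\xi)$ produces the jump $(W^m\xi,W)$, where
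\[
W(z,\tau)=\big(\tau\,\Gamma(1-\alpha(z))\big)^{-1/\alpha(z)}.
\]
In the symmetric case the small spatial jumps are compensated, with zero compensator.

Given $R$, choose $\tau_0>0$ such that $W(z,\tau)>R$ for all $z$ and all $\tau<\tau_0$. For $\tau\ge\tau_0$, the function $W$ and its first three derivatives in $z$ are bounded by $C\tau^{-1/\beta}\log^3(2+\tau)$. The same holds for $W^m$, with $\tau^{-m/\beta}$ in place of $\tau^{-1/\beta}$. These bounds belong to $L^p(d\tau)$ for all $p\ge2$, and for all $p\ge1$ in the case of uncompensated terms.

The theory of stochastic flows \cite[Section 3]{Kun04} therefore applies to the equation with the atoms $\tau<\tau_0$ removed. That equation has a unique solution, which satisfies $\ex|X_r^z-X_r^{z'}|^p\le Ce^{Cr}|z-z'|^p$ and is twice differentiable in $z$, with derivatives bounded in every $L^p$. Its semigroup thus preserves $C_0^2$, and $C_c^\infty$ is a core. The atoms with $\tau<\tau_0$ add a bounded jump operator, which preserves the Feller property and the core. The same argument with $s$ frozen gives (G)(b) with $\cC=C_c^\infty(\R^d)$. On the event in (T), no atom with $\tau<\tau_0$ has occurred. So (T) holds with the Euclidean metric.

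Finally, for $u\in C_c^\infty(\R^d)$, the function $j_u$ of Subsection \ref{ss:map} satisfies
\[
|j_u(z,w)|+|\nabla_zj_u(z,w)|\le C(1+|\log w|)\big(w^{m'-\beta-1}\wedge w^{-1-\alpha_0}\big).
\]
The right-hand side is integrable and is at most $C/w$. Up to a bounded Lipschitz function, $g^+$ equals $\int_0^\infty j_u\,dw$ and $g^-$ equals $\int_0^{t-s}j_u\,dw$. Hence $u$ is admissible for both operators, and Theorem \ref{t:main} applies.

For $m=1$ and $\varpi$ carried by the unit sphere, this is the limit of a L\'evy walk in a force field depending on space and time \cite[Section 6.3]{BS17}, here with fractional material derivatives of variable order. For Gaussian $\varpi$, it is the model whose well-posedness is posed as an open problem in \cite[Section 5.5]{BT25}, here with an order that depends on position and time. For $\varpi=\delta_0$, it is the subdiffusion equation with a Caputo derivative of order $\alpha(x,t-v)$.

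\appendix
\section{Proofs of the auxiliary lemmas}

\subsection{Proof of Lemma \ref{l:basic}}\label{a:basic}
(a) Put $\phi_*(\lambda)=\inf_z\int(1-e^{-\lambda w})K(z;d\zeta)$. Then $\phi_*(\lambda)\ge(1-e^{-1})(N_*(1/\lambda)-1)$, which tends to $\infty$ with $\lambda$. By It\^o's formula, $e^{-\lambda(\sigma_r-s)+\phi_*(\lambda)r}$ is a supermartingale. Hence
\begin{equation}\label{tail}
\pr^z(L_t>r)\le\pr^z(\sigma_r\le t)\le e^{\lambda(t-s)-\phi_*(\lambda)r}.
\end{equation}
This gives the tail bound and shows that $\sigma$ is unbounded. Taking $t=s$ and $\lambda\to\infty$ gives $\sigma_r>s$ a.s.\ for $r>0$. By the Markov property, $\sigma$ is strictly increasing.

(b) The process cannot leave $[s\ge t-R]$, and on this set $g_\eps$ coincides with a function in $C_0(\R^{d+1})$. By the Feller property the same holds for $z\mapsto\ex^zg_\eps(X_r)$. By (a), $Ug_\eps=\int_0^\infty\ex^zg_\eps(X_r)\,dr$ converges uniformly on this set, so $Ug_\eps$ has the stated properties. The strong Markov property at $L_{t-\eps}$, and \eqref{tail} with $\lambda=1/\eps$, give
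\[
\|Ug-Ug_\eps\|\le\|g\|\sup_{t-s\le\eps}\ex^{(x,s)}L_t\le\frac{e\,\|g\|}{\phi_*(1/\eps)}\longrightarrow0.
\]
So $Ug$ has these properties as well. The last formula in (b) is the Markov property.

(c) For $q^+$, apply optional stopping at $L_t$ to the martingale in (G)(b). For $q^-$, let $s<t$. On $[\sigma_{L_t-}=t]$, the times $L_{t-1/n}$ increase to $L_t$ and are strictly smaller than it. Quasi-left-continuity then gives $A_{L_t-}=A_{L_t}$ a.s.\ on this event, as in \cite[Proposition 2.2]{BT25}. Therefore, by the compensation formula,
\[
\ex^z\big[u(A_{L_t})-u(A_{L_t-})\big]=\ex^z\sum_r\big(u(A_r)-u(A_{r-})\big)\1_{[\sigma_{r-}<t\le\sigma_r]}=U(g^+-g^-)(z).
\]
The formula applies because the sum has at most one non-zero term.\qed

\subsection{Proof of Lemma \ref{l:barrier}}\label{a:barrier}
All constants in this proof depend only on $\theta,\beta,C_0$.

\emph{The frozen potential.} The function
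\[
\phi(\lambda)=\lambda\int_0^\infty e^{-\lambda w}N(w)\,dw=N(\infty)+\int_0^\infty(1-e^{-\lambda w})\,n(w)\,dw
\]
is the Laplace exponent of a killed subordinator. Its potential measure $V$ has Laplace transform $1/\phi$; see \cite[Chapter III]{Ber96}. Hence $V*N=1$ a.e. Since $N$ is continuous and non-increasing, $V[0,v]\le1/N(v)$ for all $v>0$. In particular $V\{0\}=0$. The relation $-(1/\phi)'=\phi'/\phi^2$ gives the classical identity
\[
v\,V(dv)=\big(V*V*(wn)\big)(v)\,dv.
\]
As $wn\le C_0N$, the right-hand side is at most $C_0V[0,v]\,dv$. So $V$ has a density $\rho$, and
\begin{equation}\label{rho}
\int_0^v\rho(r)\,dr\le\frac1{N(v)},\qquad\rho(v)\le\frac{C_0}{vN(v)}.
\end{equation}
For $h\in C_c^\infty(0,\infty)$, the function $f=\rho*h$ is smooth and vanishes near $0$. By Fubini's theorem,
\begin{equation}\label{inverse}
\partial^Nf=N*f'=N*\rho*h'=h.
\end{equation}

\emph{The barrier.} The natural candidate is $\rho*v^{-\theta}$, but \eqref{rho} gives no control of its derivatives. We therefore split $v^{-\theta}$ into dyadic pieces, and cut off the potential of each piece far from its support.

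Write $v^{-\theta}=\sum_{k\in\mathbb Z}h_k(v)$, where $h_k\ge0$ is smooth, is supported in $[2^{k-1},2^{k+1}]$, and satisfies $\|h_k^{(j)}\|\le C2^{-k(\theta+j)}$ for $j\le2$. For $\kappa\in(0,1/8]$, to be chosen, put
\[
f_k=\rho*h_k,\qquad\psi_k(v)=1-\psi(\kappa2^{-k-1}v),\qquad F=\sum_k\psi_kf_k.
\]
Thus $\psi_k=1$ on $[0,2^k/\kappa]$ and $\psi_k=0$ on $[2^{k+1}/\kappa,\infty)$. Also $|\psi_k'(v)|\le C/v$, with $C$ independent of $\kappa$.

The $k$-th term of $F$ is supported in $[2^{k-1},2^{k+1}/\kappa]$, and $|f_k^{(j)}(v)|\le\|h_k^{(j)}\|/N(v)$ by \eqref{rho}. This proves (a), with a constant depending on $\kappa$. Since $1/N$ is non-decreasing, (b) follows from (a): use the mean value theorem for $w\le v/2$, and the bound on $F$ for $w>v/2$.

By \eqref{inverse} and $\psi_kh_k=h_k$, we have $\partial^N(\psi_kf_k)=h_k+e_k$, where
\[
e_k(v)=\int_0^v\big(\psi_k(v)-\psi_k(v-w)\big)f_k(v-w)\,n(w)\,dw.
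\]
We estimate $e_k(v)$ with constants independent of $\kappa$. It vanishes unless $2^k<\kappa v$, and in that case $h_k$ is supported in $(0,2\kappa v)\subset(0,v/4)$.

For $w\le v/2$, \eqref{rho} and \eqref{scaling} give
\[
f_k(v-w)\le\frac{4C_0\|h_k\|_{L^1}}{vN(v)},\qquad|\psi_k(v)-\psi_k(v-w)|\le\frac{Cw}v,\qquad\int_0^vw\,n(w)\,dw\le CvN(v).
\]
For $v/2<w<v$ we use $n(w)\le CN(v)/v$ and $\int_0^vf_k\le\|h_k\|_{L^1}/N(v)$. Together these bounds give $|e_k(v)|\le C\|h_k\|_{L^1}/v$. Hence
\[
\sum_k|e_k(v)|\le\frac Cv\int_0^{2\kappa v}r^{-\theta}dr\le C\kappa^{1-\theta}v^{-\theta}.
\]
We may apply $\partial^N$ to $F$ term by term, because the sum is finite on $[v/2,v]$ and its terms are non-negative. Fixing $\kappa$ small enough, we obtain
\begin{equation}\label{half}
\partial^NF(v)\ge\tfrac12v^{-\theta},\qquad v>0.
\end{equation}

\emph{Proof of} (c). Let $\eps\le\eps_0=(1-\beta)/2$. Fix $v$, and put $\widehat N=(N(v)/\widetilde N(v))\widetilde N$ and $\widehat n=-\widehat N'$. For $w<v$,
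\[
\Big|\log\frac{\widehat N(w)}{N(w)}\Big|=\Big|\int_w^v\big(\eta_{\widetilde N}(r)-\eta_N(r)\big)\frac{dr}r\Big|\le\eps\log\frac vw.
\]
By convexity, $(v/w)^\eps-1\le(\eps/\eps_0)(v/w)^{\eps_0}$. Therefore, for a.e.\ $w<v$,
\[
w\,|\widehat n(w)-n(w)|=\big|\eta_{\widetilde N}\widehat N-\eta_NN\big|(w)\le N(w)\Big(\eps+C_0\big((v/w)^\eps-1\big)\Big)\le C\eps N(v)\Big(\frac vw\Big)^{\beta+\eps_0}.
\]
Since $\widehat N(v)=N(v)$ and $\beta+\eps_0<1$, part (b) and \eqref{beta} yield
\[
\Big|\frac{N(v)}{\widetilde N(v)}\,\partial^{\widetilde N}F(v)-\partial^NF(v)\Big|\le\int_0^v|F(v)-F(v-w)|\,|\widehat n(w)-n(w)|\,dw\le C\eps\,v^{-\theta}.
\]
Choose $\eps$ with $C\eps\le1/4$. Then (c) follows from \eqref{half}.\qed

\end{document}
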